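# Singlet–Triplet Transition of a Quasi-One-Dimensional Anisotropic Superconductor in Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the mean-field transition temperature of quasi-one-dimensional electrons with nearest-site attraction along the $c$ axis, in a magnetic field along the $b$ axis. We prove that the triplet overtakes the singlet when the orbital frequency $\omega_c$ is of order $\min(t_c,T_{c0}^2/t_c)$. For a nonresonant Zeeman splitting it stays ahead at all higher fields. For $t_c\gg T_{c0}$ the Zeeman effect is not needed, and the orbital effect alone gives the sequence singlet, triplet, singlet. In this limit we also obtain the exact exponent of $T_c$ above the semiclassical critical field, for any gap anisotropy along $c$. A nonresonant Zeeman splitting doubles the singlet exponent, whatever its size.

## 1. Introduction

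A magnetic field along the $b$ axis of a quasi-one-dimensional conductor confines the electrons to a few $a$-$b$ planes, and this weakens the orbital pair breaking. Lebed' [1] found that $T_c$ therefore survives above the semiclassical critical field, where it is very small, and recovers in a strong field. Dupuis *et al.* [2–4] computed the transition line numerically for an isotropic gap, including the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state. Between the weak and strong fields the usual analytical tool is the quantum limit approximation (QLA), which underestimates $T_c$ by orders of magnitude [3].

Hasegawa and Miyazaki [5,6] introduced an attraction between nearest sites along $c$. It gives a singlet gap $\cos ck_z$ and a triplet gap $\sin ck_z$ with the same zero-field temperature $T_{c0}$. In ref. 6 they showed that the initial slope of the critical field is $\sqrt3$ times larger for the singlet. Since the Zeeman effect suppresses only the singlet, they predicted a transition to the triplet and illustrated it numerically.

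Most later theories of such a transition also attribute it to the Zeeman effect [7–9]. Orbital and Zeeman effects have been combined for more realistic Fermi surfaces [10,11]. The closest work is that of Belmechri *et al.* [11]. They treated gaps depending on $k_y$ numerically, with a prescribed spatial form of the order parameter, and found that orbital suppression of the FFLO state favors a transition at low field. To our knowledge, neither the location of the transition for general parameters nor the absence of later reversals has been established.

In this paper we treat the model of ref. 6 without the QLA and without restricting the spatial form of the order parameter. Let $T_s$ and $T_t$ be the singlet and triplet transition temperatures, and put

$$\lambda=\frac{4t_c}{\omega_c},\qquad \beta=\frac{2\mu_BH}{\omega_c},\qquad \omega_*=\min\Big(t_c,\frac{T_{c0}^2}{t_c}\Big).$$

The ratio $\beta$ does not depend on $H$. We call it resonant if $2\beta$ is an integer. We prove the following for every $t_c/T_{c0}$, with a constant $C$ depending only on $\beta$.

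1. $T_s>T_t$ for $0<\omega_c<\omega_*/C$.
2. For nonresonant $\beta$, $T_t>T_s$ for **all** $\omega_c>C\omega_*$.
3. For $\beta=0$, $T_t>T_s$ when $CT_{c0}^2/t_c<\omega_c<t_c/C$, and $T_s>T_t$ when $\omega_c>Ct_c$.

Statement 1 is a uniform version of the weak-field result of ref. 6. Statements 2 and 3 are new, as is the exact exponent of $T_c$ in eq. (21).

## 2. Gap equation

We set $\hbar=k_B=1$ and use the dispersion

$$E_{k\sigma}=v_F(|k_x|-k_F)-2t_b\cos bk_y-2t_c\cos ck_z+\sigma\mu_BH .$$

With $G=eHc$ and $\omega_c=v_FG$, the linearized gap equation of ref. 6 is

$$\Delta(x)=\frac{V\pi T}{v_F}\int_{|x-x'|>d}\!dx'\,\frac{\cos[\beta G(x-x')]}{\sinh(2\pi T|x-x'|/v_F)}\,\hat w\big(\lambda[\cos Gx-\cos Gx']\big)\,\Delta(x'). \tag{1}$$

Here $1/V=\ln(v_F/\pi dT_{c0})$, and we take $d\to0$ at fixed $T_{c0}$. The pair momentum $q_z$ has been removed by a shift of $x$. For the singlet $\hat w=J_0+J_2$. For the equal-spin triplet $\hat w=J_0-J_2$, and $\beta$ is replaced by zero.

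Writing $\hat w(z)=\int_{-1}^1w(u)e^{izu}du$ with $u=\sin ck_z$, we have

$$w_s=\frac2\pi\sqrt{1-u^2},\qquad w_t=\frac2\pi\frac{u^2}{\sqrt{1-u^2}},\qquad \langle u^2\rangle_s=\frac14,\qquad\langle u^2\rangle_t=\frac34 . \tag{2}$$

Any bounded form factor $f(k_z)$ of definite parity gives an even probability density with $w\le C(1-u^2)^{-1/2}$. Formulas without a subscript $s$ or $t$ hold for all such $w$. The letter $C$ denotes positive constants depending at most on $w$ and $\beta$.

Put $y=Gx$ and take $\Delta(y+2\pi)=e^{2\pi iQ}\Delta(y)$, normalized on one period. For $p\in Q+\mathbb Z$ define

$$\nu(p)=\int du\,w(u)\left|\int_{-\pi/2}^{3\pi/2}\frac{dy}{\sqrt{2\pi}}\,e^{-ipy+i\lambda u\cos y}\Delta(y)\right|^2 . \tag{3}$$

This is the distribution of the kinetic momentum of the pairs. By Parseval's identity,

$$\sum_p\nu(p)=1,\qquad \sum_pp^2\nu(p)=\|\Delta'\|^2+\lambda^2\langle u^2\rangle\|\Delta\sin y\|^2 . \tag{4}$$

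Fourier transformation of the $1/\sinh$ kernel turns the quadratic form of eq. (1) into

$$F[\Delta]=\frac12\sum_{p,\pm}\nu(p)\,\Phi(p\pm\beta),\qquad \Phi(q)=\ln\frac T{T_{c0}}+g\Big(\frac{\omega_cq}{4\pi T}\Big), \tag{5}$$

where, in terms of the digamma function $\Psi$,

$$g(x)=\mathrm{Re}\,\Psi(\tfrac12+ix)-\Psi(\tfrac12)=\sum_{n\ge0}\frac{x^2}{(n+\frac12)[(n+\frac12)^2+x^2]} .$$

The infimum of $F$ over $Q$ and $\Delta$ is continuous in $T$ and positive for $T>T_{c0}$. It tends to $-\infty$ as $T\to0$, as the choice $Q=-\beta$ shows. Its largest zero is $T_c$.

The function $g$ is increasing and concave in $x^2$. It obeys $g\le7\zeta(3)x^2$, with asymptotic equality at small $x$. Let $\gamma\simeq1.781$ be the exponential of Euler's constant and $\Delta_0=\pi T_{c0}/\gamma$. From $g(x)-\ln(4\gamma|x|)\to0$ at large $x$ we get

$$\Phi(q)=\ln\frac{\max(T,\omega_c|q|)}{T_{c0}}+O(1),\qquad \Phi(q)=\ln\frac{\omega_c|q|}{\Delta_0}+R\Big(\frac{\omega_cq}{4\pi T}\Big), \tag{6}$$

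where $R$ is bounded below and vanishes at infinity.

We next ask how much weight a single momentum can carry. The map from $\Delta$ to the inner integral in eq. (3), multiplied by its adjoint, has the kernel $J_0(\lambda(u-u'))$ on $L^2(w\,du)$. If $\kappa(\lambda)$ is its largest eigenvalue, then

$$\max_\Delta\nu(p)=\kappa(\lambda)\le1\quad\text{for every }p. \tag{7}$$

The number $\kappa$ is the effective coupling of the QLA [3,5]. Since it bounds every $\nu(p)$, it also controls the terms that the QLA drops. We need four estimates of it.

First, $|J_0(z)|\le|z|^{-1/2}$ and

$$\int_{-1}^1|u-u'|^{-1/2}(1-u'^2)^{-3/4}du'\le C(1-u^2)^{-1/4}.$$

Schur's test with the function $(1-u^2)^{-1/4}$ then gives

$$\kappa\le C/\Lambda,\qquad \Lambda=\sqrt{1+\lambda}. \tag{8}$$

Second, for normalized $\varphi\in L^2(w_s\,du)$ put $A(v)=\int w_s\varphi\,e^{i\lambda uv}du$. The expectation value of the kernel is $\int_{-1}^1|A|^2dv/(\pi\sqrt{1-v^2})$. We have $|A|\le1$, and Plancherel's identity with $w_s\le2/\pi$ gives $\int|A|^2dv\le4/\lambda$. Under these constraints the expectation is largest when $|A|=1$ on $1-2/\lambda<|v|<1$ (the bathtub principle [12]). Hence

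$$\kappa_s\le\frac4\pi\arcsin\lambda^{-1/2}\qquad(\lambda\ge2). \tag{9}$$

Third, the kernel is positive semidefinite, and its traces on even and odd functions are $\frac12[1\pm\int wJ_0(2\lambda u)du]$. The integral is $J_0^2+J_1^2$ for the singlet and $J_0^2-J_1^2$ for the triplet. Therefore

$$\kappa_{s}\le\tfrac12\big[1+J_0^2(\lambda)+J_1^2(\lambda)\big],\qquad \kappa_{t}\le\tfrac12\big[1+|J_0^2(\lambda)-J_1^2(\lambda)|\big]. \tag{10}$$

The singlet bound decreases with $\lambda$, because $(J_0^2+J_1^2)'=-2J_1^2/\lambda$.

Fourth, take as trial function the indicator of an interval $I$, and use $J_0(z)\ge1-z^2/4$. If $I$ has weight $W$ and $u$ has variance $D$ within $I$, then

$$\kappa\ge W(1-\lambda^2D/2). \tag{11}$$

For the triplet, $I=[-1,1]$ gives $\kappa_t\ge1-3\lambda^2/8$. With eq. (10) this shows that $\kappa_t=1-3\lambda^2/8+O(\lambda^4)$. The interval $I=[0,1]$ has $W=\frac12$ and $D=\frac34-\frac{64}{9\pi^2}<0.0295$. We obtain the following bounds.

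| Range of $\lambda$ | Upper bound on $\kappa_s$ | Lower bound on $\kappa_t$ | Interval $I$ |
|---|---|---|---|
| $[0,1]$ | $1$ | $0.625$ | $[-1,1]$ |
| $[1,2]$ | $0.890$, eq. (10) | $0.470$ | $[0,1]$ |
| $[2,4.5]$ | $0.692$, eq. (10) | $0.350$ | $[0,1]$ |
| $[4.5,\infty)$ | $1.326/\sqrt\lambda$, eq. (9) | $0.689/\sqrt\lambda$ | $[1-1.2/\lambda,\,1]$ |

In the last row $D\le(1.2/\lambda)^2/4$, and $W=(\vartheta+\sin\vartheta\cos\vartheta)/\pi$ with $\cos\vartheta=1-1.2/\lambda$. It suffices to evaluate this row at $\lambda=4.5$. Indeed $\sqrt\lambda\arcsin\lambda^{-1/2}$ decreases, while $\sqrt\lambda\,W$ increases because $\sqrt v\,w_t(1-v)$ decreases on $(0,1)$. Every row gives

$$\kappa_t(\lambda)\ge0.505\,\kappa_s(\lambda). \tag{12}$$

### 2.1 Transition temperature for a weak field

For large $\lambda$ the order parameter forms packets of width $\lambda^{-1/2}$ at $y=0$ and $y=\pi$. We establish this in a form that also applies above the critical field. For a function $\psi$ on the line define

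$$\rho_\psi(k)=\int du\,w(u)\left|\int\frac{dX}{\sqrt{2\pi}}\,e^{-ikX-iuX^2/2}\psi(X)\right|^2 . \tag{13}$$

Its integral is $\|\psi\|^2$, and

$$\int k^2\rho_\psi\,dk=\|\psi'\|^2+\langle u^2\rangle\|X\psi\|^2\ge\sqrt{\langle u^2\rangle}\,\|\psi\|^2 , \tag{14}$$

with equality for a suitable Gaussian.

Let $\Delta=\lambda^{1/4}[\psi_0(\sqrt\lambda\,y)+\psi_\pi(\sqrt\lambda\,(y-\pi))]$, with $\psi_0$ and $\psi_\pi$ smooth and of compact support. Expand $\cos y$ to second order in eq. (3). The interference term contains $e^{2i\lambda u}$ and vanishes as $\lambda\to\infty$, by the Riemann–Lebesgue lemma. Thus, uniformly for bounded $k=p/\sqrt\lambda$,

$$\sqrt\lambda\,\nu(p)-\rho(k)\to0,\qquad \rho=\rho_{\psi_0}+\rho_{\psi_\pi}. \tag{15}$$

By eq. (8) the quadratic forms $\sqrt\lambda\,\nu(p)$ are uniformly bounded. It follows that $\rho_\psi$ is continuous and at most $C\|\psi\|^2$ for every $\psi\in L^2$. It also follows that eq. (15) holds whenever the two rescaled halves of $\Delta$ converge in $L^2$.

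Now take any sequence of order parameters with $\lambda\to\infty$ for which the distributions of $k$ are *tight*, meaning that the weight at large $|k|$ is uniformly small. Put $\Delta_\pm=\Delta(y\pm\xi/2)$ and $M=\hat w(2\lambda\sin\frac\xi2\,\sin y)$. Equation (3) gives

$$1-\sum_p\nu(p)\cos\xi p=\frac14\int dy\,\big[(1+M)|\Delta_+-\Delta_-|^2+(1-M)|\Delta_++\Delta_-|^2\big].$$

Set $\xi=\eta/\sqrt\lambda$. By tightness the left side tends to zero uniformly as $\eta\to0$. Since $w$ is a probability density, $1+M$ is bounded away from zero everywhere, and so is $1-M$ where $|\sin y|>1/(\eta\sqrt\lambda)$.

The rescaled halves of $\Delta$ therefore have uniformly small tails and are uniformly continuous under translation in $L^2$. By the Kolmogorov–Riesz theorem a subsequence converges. Hence **tightness implies eq. (15) along a subsequence**, with $\|\psi_0\|^2+\|\psi_\pi\|^2=1$.

We apply this to the limit $\omega_c/\omega_*\to0$, which means $\lambda\to\infty$ and $\epsilon=\lambda\omega_c^2/T_{c0}^2\to0$. Put $B=7\zeta(3)/16\pi^2$. A nearly Gaussian packet and the bound $g\le7\zeta(3)x^2$ give

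$$\ln(T_{c0}/T_c)\le B\epsilon\big(\sqrt{\langle u^2\rangle}+o(1)\big).$$

Conversely, at $T=T_c$ choose $\Delta$ with $F\le\epsilon^2$. The average of $g$ is then $O(\epsilon)$, and $g\ge\min(x^2,1)/C$ implies tightness. Since $g/\epsilon\to Bk^2$, eqs. (14) and (15) with Fatou's lemma give the opposite inequality. Thus

$$T_c=T_{c0}-\big(1+o(1)\big)\frac{7\zeta(3)}{4\pi^2}\sqrt{\langle u^2\rangle}\,\frac{t_c\omega_c}{T_{c0}} . \tag{16}$$

This is the formula of ref. 6, with its ratio $\sqrt3$. It holds along every sequence with $\omega_c/\omega_*\to0$, which proves statement 1.

### 2.2 Transition temperature for any magnetic field

Define

$$\tau=\ln\frac{\omega_c}{T},\qquad L=\ln\frac{\omega_c\Lambda}{T_{c0}}=\ln\frac{\sqrt{\omega_c^2+4t_c\omega_c}}{T_{c0}} .$$

Let $j=2$ for a singlet with nonresonant $\beta$, and $j=1$ otherwise.

The arguments $q=p\pm\beta$ in eq. (5) run over two lattices of unit spacing. On each we call the point nearest to zero *central*. At the other points $|q|\ge\frac12$ and $\Phi\ge L+\ln(|q|/\Lambda)-C$. By eq. (8), the negative part of this logarithm contributes at most

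$$\frac C\Lambda\sum_{1/2\le|q|\le\Lambda}\ln\frac\Lambda{|q|}\le C .$$

At a central point $\Phi\ge L-\ln\Lambda-\tau$. If $j=2$, one of the two central points has $|q|\ge\frac12\mathrm{dist}(2\beta,\mathbb Z)$, and there $\Phi\ge L-\ln\Lambda-C$. Since $\kappa\ln\Lambda\le C$, every $\Delta$ satisfies

$$F\ge L-C-\frac\kappa j\max(\tau,0).$$

Consequently

$$\ln\frac{\omega_c}{T_c}\ge\frac{j\,(L-C)}{\kappa(\lambda)}\qquad(L>C). \tag{17}$$

For the opposite bound on the triplet, take a trial function with $Q=0$ and $\sum p^2\nu\le C\Lambda^2$. For $T\le\omega_c$, eq. (6) and Jensen's inequality give $F\le L+C-\nu(0)\tau$. Hence

$$\ln\frac{\omega_c}{T_t}\le\frac{L+C}{\nu(0)}\qquad(L>0). \tag{18}$$

The constants in eqs. (17) and (18) are independent of $H$ and $t_c/T_{c0}$.

These estimates can be made exact when $\lambda\to\infty$ at fixed

$$h=\ln\big(2\sqrt{t_c\omega_c}/\Delta_0\big).$$

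This is the limit $t_c/T_{c0}\to\infty$ with the field measured in units of the orbital critical field. For normalized $\psi$ put

$$n[\psi]=\rho_\psi(0),\qquad \ell[\psi]=\int\rho_\psi(k)\ln|k|\,dk . \tag{19}$$

Since $\rho_\psi\le C$, we have $n\le C$ and $\ell\ge-C$. The semiclassical form of $F$ at $T=\theta T_{c0}$ is

$$F_\theta[\psi]=\ln\theta+\int\rho_\psi(k)\,g\Big(\frac{e^hk}{4\gamma\theta}\Big)dk,\qquad F_0[\psi]=h+\ell[\psi].$$

Let $h_c$ be the supremum of the $h$ for which $F_\theta[\psi]\le0$ for some $\psi$ and some $\theta\in[0,1]$. It is finite by eq. (6), and it defines the semiclassical critical field. For $h>h_c$ put

$$S(h)=\inf_\psi\frac{h+\ell[\psi]}{n[\psi]}>0 . \tag{20}$$

Smooth functions of compact support suffice in this infimum. Both $n$ and $\ell$ are continuous in the norm whose square is $\int\rho_\psi\ln(2+|k|)\,dk$. A smooth cutoff at large $|X|$ convolves each Fourier transform in eq. (13) with an approximate delta function, which converges in this norm. On a compact support the factor $e^{-iuX^2/2}$ is a bounded multiplier uniformly in $u$, so smoothing converges as well.

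*Upper bound on $\tau$.* Take one smooth packet with $Q=-\beta$, and set $\tau=z\sqrt\lambda$ with $z>0$. The terms with $q\ne0$ in eq. (5) tend to $h+\ell$, by eqs. (6) and (15). Here eq. (8) controls small $k$ and eq. (4) controls large $k$. The point $q=0$ lies on both lattices if $j=1$, and on one if $j=2$. Thus

$$F\to h+\ell-zn/j ,$$

and at $T=T_c$ we have $\limsup\tau/\sqrt\lambda\le jS(h)$.

*Lower bound on $\tau$.* At $T=T_c$ choose $\Delta$ with $F\to0$. We have just shown that $\tau=O(\sqrt\lambda)$, so the central points contribute at least $-C$. The estimates leading to eq. (17) then bound the average of $\max(\ln|k|,0)$, which gives tightness. Pass to a subsequence on which eq. (15) holds, $T_c/T_{c0}\to\theta$ and $\tau/\sqrt\lambda\to z\ge0$.

If $\theta>0$, Fatou's lemma gives $F_\theta\le0$ for one of the two packets after normalization. This contradicts $h>h_c$, so $\theta=0$.

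It follows that $R\to0$ for $|k|\ge\delta$, for any fixed small $\delta>0$. The noncentral points with $|k|<\delta$ contribute at least $-C\delta|\ln\delta|$. The central points contribute at least $-z\rho(0)/j+o(1)$. Applying Fatou's lemma and letting $\delta\to0$, we find $h+\ell-zn/j\le0$ for one normalized packet. Hence $z\ge jS(h)$.

The two bounds agree. For every gap anisotropy $w$ and every $h>h_c$,

$$\boxed{\,T_c=\omega_c\exp\Big\{-\big[\,jS(h)+o(1)\big]\sqrt{4t_c/\omega_c}\Big\}.} \tag{21}$$

The function $S$ depends only on $w$. It is increasing and concave, being an infimum of increasing linear functions. Its numerator contains the nonsingular pairing channels omitted in the QLA, which contribute at leading order.

#### A. Without Zeeman effect

Equation (9) gives $\limsup\sqrt\lambda\,\kappa_s\le4/\pi$. The triplet can carry more weight than this. Take

$$\psi(X)=(2\ln N)^{-1/2}\,|X|^{-1/2}e^{iX^2/2}\qquad(1<|X|<N),$$

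and $\psi=0$ elsewhere. With $v=1-u$,

$$\int e^{-iuX^2/2}\psi\,dX=\frac{(2/v)^{1/4}}{\sqrt{2\ln N}}\int_{v/2}^{vN^2/2}z^{-3/4}e^{iz}dz .$$

For $N^{-2}\ll v\ll1$ the modulus of the last integral tends to $\Gamma(1/4)$, and $w_t\simeq(2/\pi)(2v)^{-1/2}$. The integral of $dv/v$ over this range is $(2+o(1))\ln N$. All other $v$ contribute nonnegatively, so

$$\liminf_{N\to\infty}n_t[\psi]\ge\frac{\Gamma(1/4)^2}{\pi^2}=1.331\ldots>\frac4\pi=1.273\ldots \tag{22}$$

Fix a smooth $\psi$ of compact support with $n_t[\psi]>1.31$. Its packet has $\sum p^2\nu\le C\Lambda^2$. By eq. (15) there is a number $\lambda_1$ such that

$$\nu(0)\ge1.02\,\kappa_s\qquad(\lambda\ge\lambda_1). \tag{23}$$

We insert this in eq. (18) and compare with eq. (17) for $j=1$. The triplet has the higher $T_c$ as soon as $(L+C)/1.02<L-C$, that is, as soon as $L$ exceeds a constant. Thus

$$\boxed{\,T_t>T_s\quad\text{for}\quad CT_{c0}^2/t_c<\omega_c<t_c/C .} \tag{24}$$

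The triplet gap is largest where the velocity along $c$ is largest, which is a disadvantage near $T_{c0}$. But the velocity is also stationary in $k_z$ there. One spatial phase of the order parameter can then keep many pairs coherent, and this is an advantage at $T\ll\omega_c$.

In a strong field the order is reversed again. Put $g_1=g(\omega_c/4\pi T)$. Concavity in $x^2$ gives $g(\omega_cp/4\pi T)\le p^2g_1$ for $|p|\ge1$, and the opposite inequality for $|p|\le1$.

For a uniform singlet order parameter, eq. (4) gives $\sum\nu g\le\lambda^2g_1/8$. For any triplet order parameter whose central point is at distance $q\le\frac12$ from zero,

$$\sum\nu g\ge g_1\big[\kappa_tq^2+(1-\kappa_t)(1-q)^2\big]\ge\kappa_t(1-\kappa_t)g_1=\big[\tfrac38\lambda^2+O(\lambda^4)\big]g_1 .$$

For small $\lambda$ the singlet therefore has the lower $\inf F$ at every temperature. Hence $T_s>T_t$ for $\omega_c>Ct_c$, which completes the proof of statement 3.

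#### B. Zeeman effect

For nonresonant $\beta$ the singlet has $j=2$. It is then enough to find, for every $\lambda$, a triplet trial function with $\nu(0)\ge0.505\,\kappa_s$ and $\sum p^2\nu\le C\Lambda^2$.

For $\lambda\ge\lambda_1$ we use eq. (23). For $\lambda<\lambda_1$ we use the maximizer of $\nu(0)$, together with eq. (12). It satisfies

$$\kappa_t\Delta(y)=\int\frac{dy'}{2\pi}\,\hat w_t\big(\lambda[\cos y-\cos y']\big)\Delta(y').$$

Since $|\hat w_t'|\le1$, we have $\|\Delta'\|\le\lambda/\kappa_t$, and its second moment is bounded.

Equations (17) and (18) now give $T_t>T_s$ whenever $(L+C)/0.505<2(L-C)$. This covers all $\omega_c>C_0\min(T_{c0},T_{c0}^2/t_c)$, for some constant $C_0$.

There remains the range $Ct_c<\omega_c\le C_0T_{c0}$ for $t_c<T_{c0}$. For $T_{c0}/2\le T\le T_{c0}$ the number $x_1=\omega_c/4\pi T$ is bounded. One of $|p\pm\beta|$ is at least $\beta$, so for the singlet the average of $g$ is at least $g(\beta x_1)/2\ge x_1^2/C$. For a uniform triplet it is at most $\frac{21}8\zeta(3)\lambda^2x_1^2$.

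For small $\lambda$ the triplet value is below both the singlet value and $\ln2$. Then $T_t>T_{c0}/2$ and $T_t>T_s$. We have proved statement 2:

$$\boxed{\,T_t>T_s\quad\text{for all}\quad\omega_c>C\omega_* .} \tag{25}$$

By continuity and statement 1 the two transition lines cross, and every crossing lies in $\omega_*/C\le\omega_c\le C\omega_*$. The oscillations of $T_c$ at higher fields never restore the singlet. When $t_c/T_{c0}$ is very large or very small, $\mu_BH\ll T_{c0}$ at the crossing, far below the Pauli limit.

The degeneracy at zero field is not essential. If the triplet has the zero-field temperature $rT_{c0}$ with $r<1$, then $L$ in eq. (18) is replaced by $L+\ln(1/r)$. Equations (24) and (25) remain true with the lower limit $Cr^{-A}\min(T_{c0},T_{c0}^2/t_c)$, where $A$ is an absolute constant.

Equation (21) describes the competition more precisely for $t_c/T_{c0}\to\infty$. Above both semiclassical critical fields, the triplet leads where

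$$S_t(h)<2S_s(h), \tag{26}$$

and the singlet leads where the inequality is reversed. Neither this condition nor the semiclassical form $F_\theta$ contains the size of the Zeeman coupling.

The constants in our proofs are far from optimal, so we add a rough estimate. For $\psi\propto e^{-\alpha X^2/2}$,

$$n=\sqrt{\frac\alpha\pi}\,\big\langle(\alpha^2+u^2)^{-1/2}\big\rangle,\qquad \ell=\frac12\Big\langle\ln\frac{\alpha^2+u^2}{4\gamma\alpha}\Big\rangle .$$

The singlet with $\alpha=0.3$ has $(\ell,n)\simeq(-1.05,\,0.65)$, and the triplet with $\alpha=1$ has $(-0.71,\,0.43)$. The two sides of eq. (26) then meet at $h\simeq2.1$. This is five to six times the field at which the singlet line (16) extrapolates to zero. Both sides have been replaced by upper bounds here, so this number is an estimate and not a bound.

Finally we consider resonant $\beta\ne0$. It was suggested in ref. 6 that Pauli pair breaking loses its importance at $\beta=1$, and related resonances are known in layered superconductors [13]. Equation (21) confirms this at intermediate fields, since $j=1$ at every resonance.

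It cannot hold in a strong field. Because $\nu$ is a probability distribution,

$$F\ge\min_{p\in\mathbb R}\tfrac12\big[\Phi(p+\beta)+\Phi(p-\beta)\big].$$

The right side determines the transition temperature $T_{\rm 1D}(H)$ for $t_c=0$. Hence

$$T_s(H)\le T_{\rm 1D}(H) \tag{27}$$

for every field, anisotropy and $\beta$. In a strong field $T_{\rm 1D}\simeq\pi T_{c0}^2/(4\gamma\mu_BH)$ [2,4], so no resonance can bring the singlet back to $T_{c0}$.

## 3. Conclusion

We have proved the singlet–triplet transition predicted by Miyazaki and Hasegawa for every ratio $t_c/T_{c0}$ and every nonresonant Zeeman coupling. It lies within a constant factor of $\omega_c=\min(t_c,T_{c0}^2/t_c)$, and the triplet has the higher transition temperature at all larger fields.

For $t_c\gg T_{c0}$ the orbital effect alone produces the transition, even when the triplet is subdominant in zero field. In this limit the exponent of $T_c$ above the semiclassical critical field is given exactly by eqs. (20) and (21). A nonresonant Zeeman splitting multiplies the singlet exponent by two, and a resonant one leaves it unchanged.

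These results concern the linear instability of a clean system with the linearized dispersion, in mean-field theory. For large $t_c/T_{c0}$ the temperatures in eq. (21) are exponentially small, and impurities and corrections to the dispersion [4,10] will cut them off in a real material. We have not shown that the crossing is unique within its window, and we have not calculated the phase boundary below $T_c$.
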